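\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tsum}{{\textstyle\sum}}

\begin{document}

\title[Local Lefschetz theorems without depth conditions]
{Local Lefschetz theorems for line bundles\\ without depth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $(p\in X)$ be a singularity, $X_0\subset X$ a Cartier divisor and $L$ a line bundle defined outside a closed subset $Z$ such that $Z\cap X_0$ has codimension $\geq 3$ in $X_0$. By a theorem of Grothendieck \cite[XI]{sga2}, $L$ is trivial as soon as it is trivial on $X_0\setminus Z$, provided that $X_0$ is $S_2$ and has depth $\geq 3$ along $Z\cap X_0$. Many singularities of moduli theory, such as cones over Abelian varieties, have depth 2, and Koll\'ar asked what remains true for them \cite[Problem 1]{Kol13}.

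His main result \cite[Thm.13]{Kol13} is a topological answer. It says that if the rational Chern class of $L$ vanishes on $X_0\setminus Z$, then it vanishes on $X\setminus Z$. There are three assumptions: $X$ is a normal complex space, $Z\cap X_0$ is a single point, and $L$ extends to a relatively ample line bundle on a small modification of $X$. The last one is very restrictive; in the applications it is supplied by the minimal model program.

Later work concentrated on the case $Z=\{p\}$. If $X$ is $S_2$ and has depth $\geq 3$ at $p$, then the restriction map of the local Picard groups is injective. This was proved by Bhatt and de~Jong \cite{BdJ} for normal schemes of characteristic 0, and extended in \cite{Kol16} and \cite[Tag 0F2B]{stacks}. Without the depth condition, the strongest result is \cite[Thms.4 and 7]{Kol16}. For $S_2$ schemes essentially of finite type over a field, restriction is injective on the local N\'eron--Severi groups modulo torsion, and in characteristic 0 the kernel on the local Picard schemes is unipotent. The proof uses the local Picard scheme and reduction to finite fields. It does not cover complex spaces, and that case is raised as an open problem in \cite[\S 12]{Kol16}. Nor does it cover a set $Z$ that moves out of $X_0$, which is what one meets in a family of divisors. There the statement about Picard groups is false, even when $X_0$ is normal \cite[Exmp.12]{Kol13}.

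In this note we remove all three assumptions from Koll\'ar's theorem, and we determine the kernel of the restriction map exactly.

\begin{say}[Set-up]\label{setup}
We consider the following objects.
\begin{enumerate}
\item A germ of a complex space $(p\in X)$ that is $S_2$ and of pure dimension $d$.
\item A closed subspace $X_0\subset X$ of dimension $d-r$ whose support is the common zero set of $r$ functions.
\item A closed analytic subset $p\in Z\subset X$ such that $\dim (Z\cap X_0)\leq \dim X_0-3$.
\end{enumerate}
Set $U:=X\setminus Z$ and $U_0:=X_0\setminus Z$. Picard groups and cohomology groups are analytic, and are understood as direct limits over the neighborhoods of $p$. Note that $\dim Z\leq d-3$.
\end{say}

A line bundle on $U$ is called {\it numerically Cartier} if its pull-back to a resolution of $X$ extends to a $\q$-line bundle of degree 0 on every exceptional curve; see Definition \ref{nc.defn}.

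\begin{thm}\label{chern.thm}
In the situation of {\rm (\ref{setup})}, let $L$ be any line bundle on $U$. The following are equivalent.
\begin{enumerate}
\item $c_1(L)=0$ in $H^2(U,\q)$.
\item $c_1(L|_{U_0})=0$ in $H^2(U_0,\q)$.
\item There is a projective surjection $g:T\to X_0$ (for example, the normalization) such that $c_1(g^*L)=0$ in $H^2\bigl(g^{-1}(U_0),\q\bigr)$.
\item $L$ is numerically Cartier.
\end{enumerate}
\end{thm}

The case $Z=\{p\}$ is the analytic version of \cite[Thm.4]{Kol16}. The next theorem answers \cite[Problem 1]{Kol13} for complex spaces, with arbitrary $Z$.

\begin{thm}\label{kernel.thm}
In the situation of {\rm (\ref{setup})}, the exponential map gives an isomorphism
$$
\ker\bigl[H^1(U,\OO_U)\to H^1(U_0,\OO_{U_0})\bigr]\ \cong\
\ker\bigl[\pic(U)\to \pic(U_0)\bigr].
$$
In particular, if $X_0=(t=0)$ is a Cartier divisor, then the kernel of $\pic(U)\to\pic(U_0)$ is isomorphic to $t\cdot H^2_Z(X,\OO_X)$.
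\end{thm}

Thus the conclusion of Grothendieck's theorem holds if and only if $t$ kills $H^2_Z(X,\OO_X)$. Even when it fails, every element of the kernel is topologically trivial.

Both results rest on a criterion for schemes. It holds in every characteristic, including mixed, and it allows $Z\cap X_0$ to have codimension 2 in $X_0$.

\begin{thm}\label{num.thm}
Let $(p\in X)$ be an excellent, pure dimensional local scheme that admits alterations {\rm (\ref{conventions})}. Let $p\in X_0\subset X$ be a Cartier divisor, $Z\subset X$ a closed subset such that $Z\cap X_0$ has codimension $\geq 2$ in $X_0$, and $L$ a line bundle on $X\setminus Z$. Then $L$ is numerically Cartier if and only if
\begin{enumerate}
\item $L|_{X_0\setminus Z}$ is numerically Cartier, and
\item $L$ is numerically Cartier at those points of $Z\cap X_0$ that have codimension 2 in $X_0$.
\end{enumerate}
\end{thm}

So the only obstructions to the Lefschetz property lie in finitely many local rings of dimension 3.

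\subsection*{Comments on the assumptions and the method}{\ }

Theorem \ref{chern.thm} becomes false if we allow codimension 2 in (\ref{setup}.3), omit the $S_2$ condition, or use integral coefficients; see Examples \ref{sharp.exmp} and \ref{integral.exmp}. In Theorem \ref{num.thm} the existence of alterations is presumably superfluous, but our proof needs it.

As shown in \cite[Sec.5]{Kol13}, the Lefschetz theorem fails for the full second cohomology of a normal variety. The two ways around this that are proposed there do not work either (Example \ref{stein.exmp}). We return instead to an idea from the proof of \cite[Thm.13]{Kol13}: lift the Chern class on the central fiber to a class with compact support, and take cup products. In Section \ref{tech.sec} we use the square of such a class to attach a number $q(V)$ to subvarieties $V$ of a resolution. The Hodge index theorem, which is also behind Kleiman's global theorem \cite{Kle66}, shows that $q(V)\leq 0$. A positive linear combination of these numbers is 0, so they all vanish. The inequality is a local counterpart of the semicontinuity of intersection numbers in \cite[Thm.14]{Kol15}; for smoothings of surfaces compare \cite{LW}.

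Theorem \ref{num.thm} is deduced in Section \ref{num.sec}. In Section \ref{descent.sec} we pass from the resolution back to $U$ using flat line bundles. Section \ref{kernel.sec} applies this to two copies of $X$ glued along $X_0$.

\section{Definitions and examples}

\begin{say}[Conventions]\label{conventions}
An {\it alteration} is a projective, surjective, generically finite morphism of integral schemes. An excellent local scheme $(p\in X)$ {\it admits alterations} if every integral, projective $X$-scheme has a regular alteration. This holds if $X$ is a $\q$-scheme \cite{Hir64, Tem08}, in particular for the local rings of complex spaces. It also holds if $X$ is essentially of finite type over a field or over an excellent DVR; see \cite{dJ96} and \cite[Thm.1.2.5]{Tem17}. The property passes to the local schemes of projective $X$-schemes. In Sections 1--3 our local base schemes are assumed to have it.

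Let $T\to S$ and $V\to S$ be morphisms of projective $X$-schemes, with $T\to S$ surjective and $V$ integral. Then some regular alteration of $V$ maps to $T$ over $S$: start with the closure of a closed point of the generic fiber of $V\times_ST\to V$. We use this without comment, and we often omit pull-backs from the notation.

For $\q$-line bundles on a projective $X$-scheme, $M\equiv M'$ means that they have the same degree on every curve in the closed fiber. By specialization, the same then holds in every fiber. For Chow groups and for intersecting with Cartier divisors on such schemes, see \cite[Chapter ``Chow homology and Chern classes'']{stacks}.
\end{say}

We need three classical results.

\begin{thm}\label{quoted.thm}{\ }
\begin{enumerate}
\item {\rm (Hodge index theorem, \cite[XIII.7]{sga6})} Let $E$ be an integral, projective scheme of dimension $k+2$ over a field, $A$ an ample line bundle and $M$ a $\q$-line bundle such that $(M\cdot A^{k+1})=0$. Then $(M^2\cdot A^k)\leq 0$, with equality iff $M\equiv 0$.
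\item {\rm (Connectedness, \cite{Har62} and \cite[XIII.2.1]{sga2})} A Noetherian, local, $S_2$ scheme is connected in codimension 1. If it is excellent of dimension $d$, then the zero set of $r$ nonunits stays connected after removing any closed subset of dimension $\leq d-r-2$.
\item {\rm (Extension, \cite{FG69, Siu69})} Let $X$ be a pure dimensional, $S_2$ complex space and $j:U\to X$ the complement of a closed analytic subset of codimension $\geq 3$. Then $j_*F$ is coherent for every vector bundle $F$ on $U$. \qed
\end{enumerate}
\end{thm}

The next lemma is the usual higher dimensional form of results of Mumford \cite{Mum61} and Zariski.

\begin{lem}\label{neg.lem}
Let $V$ be a regular, integral scheme of dimension $k+2$, projective over $(p\in X)$, with image $W\neq\{p\}$. Let $A$ be ample on $V$. The form $(B\cdot B'\cdot A^k)$ on the $\q$-divisors supported over $p$ is negative semidefinite. If $\dim W\geq 2$ then it is definite. If $\dim W=1$ then its kernel is spanned by the closed fibers of the Stein factorization $V\to W'$.
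\end{lem}

Proof. Pick $h\in m_p$ that is nonzero on $V$. Write its divisor as $\sum m_iE_i+R$, where the $E_i$ are the prime divisors over $p$ and $R\geq 0$ is the rest. For $B=\sum b_im_iE_i$ we get
$$
(B^2\cdot A^k)=-\tsum_i b_i^2m_i(E_i\cdot R\cdot A^k)
-\tsum_{i<j}(b_i-b_j)^2m_im_j(E_i\cdot E_j\cdot A^k).
$$
This is $\leq 0$. It is 0 iff $b_i$ is constant on each connected component of $\bigcup E_i$ and vanishes on those that meet $R$. A component that misses $R$ is the fiber over an isolated point of $(h=0)\subset W'$, so it exists only if $\dim W=1$. In that case $R=0$. \qed

\begin{cor}\label{neg.cor}
Let $X$ be integral, $V\to X$ a normal alteration and $B$ a $\q$-Cartier $\q$-divisor on $V$ whose image in $X$ has codimension $\geq 2$. If $B\equiv 0$ then $B=0$.
\end{cor}

Proof. Otherwise, localize at a generic point of the image of $B$, pull back to a regular alteration, and apply Lemma \ref{neg.lem}. \qed

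\begin{defn}[Numerically Cartier line bundles]\label{nc.defn}
Let $Z\subset X$ be a closed subset that has codimension $\geq 2$ in every irreducible component, and $L$ a line bundle on $X\setminus Z$. Let $V$ be a normal, integral, projective $X$-scheme that does not lie over $Z$. An {\it extension} of $L$ to $V$ is a $\q$-line bundle on $V$ together with an identification with the pull-back of $L$ over $X\setminus Z$. Two extensions differ by a $\q$-Cartier $\q$-divisor supported over $Z$. If $V$ is regular then extensions exist.

We call $L$ {\it numerically Cartier} if every irreducible component of $\red X$ has a normal alteration on which $L$ has an extension $M\equiv 0$. On a given alteration such an $M$ is unique by Corollary \ref{neg.cor}. We say that $L$ is numerically Cartier {\it at} $x\in X$ if it is so over $\spec\OO_{x,X}$. For divisors on normal varieties this is the notion called numerically $\q$-Cartier in \cite{BdFFU, Tak}.

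The property is preserved by localization. It is also preserved by restriction to an integral, closed subscheme $W$ in which $Z\cap W$ has codimension $\geq 2$: pull $M$ back to a suitable alteration of $W$.
\end{defn}

For normal varieties, the first part of the next lemma is essentially \cite[Prop.5.3]{BdFFU}.

\begin{lem}\label{one.model.lem}
With the above notation, let $X$ be integral and $Y\to X$ a regular alteration. Then $L$ has an extension $M$ to $Y$ that is numerically trivial over every point where $L$ is numerically Cartier. The other points form a closed subset $N\subset X$.
\end{lem}

Proof. Fix any extension $M_1$ to $Y$. Suppose first that $L$ has a numerically trivial extension to some alteration. We can dominate it and $Y$ by a normal alteration $Y'$ such that $k(Y')/k(X)$ is a normal field extension whose automorphism group acts on $Y'$. (Normalize the closure of the generic point in the product of the conjugates of one model.) By uniqueness, the numerically trivial extension $M'$ to $Y'$ is invariant under this group. The automorphisms over $Y$ act transitively on the prime divisors that dominate a given prime divisor of $Y$. Hence there is a $\q$-divisor $B$ on $Y$, supported over $Z$, such that $M'-(M_1+B)$ is exceptional over $Y$. This difference is numerically trivial over $Y$, so it is 0 by Corollary \ref{neg.cor}. Thus $M_1+B\equiv 0$.

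Now apply this over $\spec \OO_{x,X}$ for every $x\notin N$. By uniqueness, the coefficient of a prime divisor $G$ in $B$ can be computed over the generic point of the image of $G$. So it does not depend on $x$. Using these coefficients, and 0 for the remaining divisors, we get $M$.

Thus $N$ is the set of points $x$ such that $M$ is not numerically trivial on the fiber $Y_x$. It is stable under specialization. By (\ref{quoted.thm}.1), numerical triviality on $Y_x$ amounts to the vanishing of two intersection numbers on each geometric irreducible component. By generic flatness, these numbers are constant over a dense open subset of the closure of $x$. So $N$ is constructible, hence closed. \qed

\medskip

The next two examples show that Theorem \ref{chern.thm} is sharp. In them $Z=\{p\}$.

\begin{exmp}\label{sharp.exmp}
(1) Let $X=(xy=z^2-t^2)$, $X_0=(t=0)$, and let $L$ correspond to the plane $(x=z-t=0)$. Then $c_1(L)$ generates $H^2(U,\z)\cong\z$, but $H^2(U_0,\q)=0$.

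(2) Glue two copies of $\C^4$ along the $t$-axis to get $X$, and set $X_0=(t=0)$. Glue the trivial line bundles along the punctured axis using the function $t$. The resulting $L$ is trivial on $U_0$, but $c_1(L)$ has infinite order by the Mayer--Vietoris sequence. Here $X$ is not $S_2$.
\end{exmp}

\begin{exmp}\label{integral.exmp}
Let $A'\to A$ be an \'etale double cover of Abelian surfaces, and $(v\in C')$ the affine cone over $A'$ for a polarization pulled back from $A$. The covering involution $\tau$ acts freely on $C'\setminus\{v\}$. Set
$$
X:=(C'\times\C_z)/(\tau,-1)\quad\mbox{and}\quad X_0:=(z^2=0).
$$
The link of $C'\times \C$ is the join of two connected spaces, hence simply connected. So $\pi_1(U)=\z/2$, and the corresponding flat line bundle $L$ has $c_1(L)\neq 0$ in $H^2(U,\z)$. On the other hand, $\red U_0$ is a punctured disc bundle over $A$, and there $L$ is the pull-back of a 2-torsion line bundle on $A$. So $c_1(L|_{U_0})=0$ in $H^2(U_0,\z)$.

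Here $X$ is log canonical and its only log canonical center is a curve. Thus the injectivity into $H^2(U_0,\z)$ stated in \cite[Thm.19]{Kol13} should be read modulo torsion.
\end{exmp}

\begin{exmp}\label{stein.exmp}
By \cite[Lem.28 and Exmp.29]{Kol13} there is a normal, projective variety $Y$ of dimension $\geq 3$ with one singular point $y$, and a class $\alpha\in H^2(Y,\z)$ of infinite order that vanishes on a resolution. Let $W$ be the complement of a general hyperplane section $H$. The kernel of $H^2(Y,\q)\to H^2(W,\q)$ is spanned by $[H]$, so $\alpha|_W$ has infinite order. Since $W$ is Stein, $\alpha|_W$ is the Chern class of a holomorphic line bundle. It vanishes on $W\setminus\{y\}$ and on a resolution of $W$, while $H^1(W,\OO_W)=0$. So Problems 5 and 6 of \cite{Kol13} have negative answers.
\end{exmp}

\section{The main technical theorem}\label{tech.sec}

\begin{defn}\label{compact.defn}
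Let $T$ be projective over $(p\in X)$ and $M$ a $\q$-line bundle on $T$. We say that $M$ has {\it compact support} on $T$ if every integral, projective $T$-scheme $V$ that does not lie over $p$ has a regular alteration on which $M\equiv B$ for some $\q$-divisor $B$ supported over $p$.

Such a $B$ can be pulled back to any integral scheme that does not lie over $p$. So it is enough to check the condition for the irreducible components of $\red T$.
\end{defn}

\begin{thm}\label{tech.thm}
Let $(p\in X)$ be integral of dimension $d\geq 4$ and $0\neq t\in m_p$. Let $Y\to X$ be a regular alteration whose closed fiber has pure codimension 1. Let $M$ be a $\q$-line bundle on $Y$ that has compact support on $Y_0:=(t=0)$. Then $M\equiv B$ for a $\q$-divisor $B$ whose image in $X$ has dimension $\leq 1$.
\end{thm}

Proof. Fix an ample line bundle $A$ on $Y$. There are finitely many prime divisors $G\subset Y$ whose image in $X$ is a curve not contained in $(t=0)$. Let $G_\eta$ denote the generic fiber of $G$ over this curve. Apply Lemma \ref{neg.lem} over the generic point of each of the curves. After adding a linear combination of these divisors to $M$, we may assume that
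$$
(M\cdot A^{d-3}\cdot G_\eta)=0\quad\mbox{for every such $G$.}
\eqno{(\ref{tech.thm}.1)}
$$
These divisors meet $Y_0$ only over $p$, so $M$ still has compact support on $Y_0$.

Lemma \ref{mu.lem} below gives a homomorphism $\mu:\CH_2(Y_0)\to\q$ that plays the role of $M^2$. For an integral, closed subscheme $V\not\subset Y_0$ of dimension $k+3$, set $V_0:=(t=0)\subset V$ and
$$
q(V):=\mu\bigl(A^k\cap[V_0]\bigr).
\eqno{(\ref{tech.thm}.2)}
$$
Since $Y\to X$ is generically finite and $X$ is affine, $A^{-1}$ has a nonzero section. Let $\sum c_GG$ be its divisor, where $c_G>0$. Then
$$
A\cap[Y]+\tsum c_G[G]=0\quad\mbox{in } \CH_{d-1}(Y).
$$
Intersect this with the Cartier divisor $Y_0$ to get a relation in $\CH_{d-2}(Y_0)$. The divisors $G\subset Y_0$ contribute 0 because $Y_0$ is principal. Applying $A^{d-4}$ and then $\mu$, we obtain
$$
q(Y)+\tsum_{G\not\subset Y_0}\,c_G\,q(G)=0.
\eqno{(\ref{tech.thm}.3)}
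$$
By (\ref{tech.thm}.1) and (\ref{q.lem}.1), every term is $\leq 0$. Hence $q(Y)=0$. By (\ref{q.lem}.2) there is a $B$ supported over $p$ such that $M-B$ is numerically trivial on every prime divisor over $p$. These divisors cover the closed fiber, so $M\equiv B$. \qed

\medskip

It remains to construct $\mu$ and to prove the inequality.

\begin{lem}\label{mu.lem}
Let $M$ have compact support on $T$. For projective $T$-schemes $V$ there are homomorphisms $\mu=\mu_M:\CH_2(V)\to\q$, compatible with push-forward, with the following properties. Let $V$ be integral of dimension $k+2$ and $A$ ample on $V$.
\begin{enumerate}
\item If $V$ lies over $p$ then $\mu\bigl(A^k\cap[V]\bigr)=(M^2\cdot A^k)$.
\item If $V$ does not lie over $p$ then $\mu\bigl(A^k\cap[V]\bigr)\leq 0$.
\end{enumerate}
\end{lem}

Proof. Let $S$ be an integral, projective $T$-scheme of dimension 2. If $S$ lies over $p$, set $\mu(S):=(M^2\cdot S)$. Otherwise choose $S'\to S$ and $B$ as in Definition \ref{compact.defn} and set
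$$
\mu(S):=(M\cdot B)/\deg(S'/S).
\eqno{(\ref{mu.lem}.3)}
$$
Given two choices $B$ and $B'$, on a common alteration we have $(M\cdot B)=(B'\cdot B)=(M\cdot B')$. So $\mu(S)$ is well defined. We extend it linearly to 2-cycles.

Let $S\to S_1$ be a surjection of integral, projective $T$-schemes. If $\dim S_1=2$ then $\mu(S)=\deg(S/S_1)\,\mu(S_1)$. If $\dim S_1\leq 1$ then $\mu(S)=0$. Indeed, if $S$ lies over $p$, this is the projection formula. If not, then $S_1$ is finite over $X$, so $M\equiv 0$ on $S$. Thus $\mu$ is compatible with the push-forward of cycles.

Next let $V$ be regular and integral, not lying over $p$, and assume that $M\equiv B$ on $V$ with $B$ supported over $p$. Then
$$
\mu(\alpha)=(M\cdot B\cdot\alpha)\quad\mbox{for every 2-cycle $\alpha$ on $V$.}
\eqno{(\ref{mu.lem}.4)}
$$
For a surface that does not lie over $p$ this is the definition, and for one that does it follows from $M\equiv B$. The right hand side of (\ref{mu.lem}.4) depends only on the rational equivalence class of $\alpha$. Now take a principal divisor on an integral 3-fold. If the 3-fold lies over $p$, then $\mu$ clearly vanishes on it. Otherwise a multiple of it is the push-forward of a principal divisor on a $V$ as above, so $\mu$ again vanishes. Hence $\mu$ is defined on $\CH_2$.

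Property (1) holds by definition. For (2), pass to an alteration as in Definition \ref{compact.defn}. There (\ref{mu.lem}.4) gives $(M\cdot B\cdot A^k)=(B^2\cdot A^k)$. This is $\leq 0$ by Lemma \ref{neg.lem}, since the pull-back of $A$ is a limit of ample classes. \qed

\begin{lem}\label{q.lem}
Let $V$ be an integral, projective $X$-scheme of dimension $k+3$ with image $W\subset X$, and $A$ an ample line bundle on $V$. Assume that $t\in m_p$ is nonzero on $V$, and that $M$ is a $\q$-line bundle on $V$ with compact support on $V_0$. Define $q(V)$ by {\rm (\ref{tech.thm}.2)}.
\begin{enumerate}
\item If $\dim W\geq 2$, or if $\dim W=1$ and $(M\cdot A^{k+1})=0$ on the generic fiber of $V\to W$, then $q(V)\leq 0$.
\item If $V$ is regular, $\dim W\geq 2$ and $q(V)=0$, then there is a $\q$-divisor $B$ supported over $p$ such that $M-B$ is numerically trivial on every prime divisor over $p$.
\end{enumerate}
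\end{lem}

Proof. If $\dim W=1$ then $V_0$ lies over $p$, and $q(V)$ is a positive multiple of the number $(M^2\cdot A^k)$ on the generic fiber. This is $\leq 0$ by (\ref{quoted.thm}.1).

Assume next that $\dim W\geq 2$ and $V$ is regular. If $B$ is supported over $p$, then $M-B$ also has compact support on $V_0$, and
$$
\mu_{M-B}(\alpha)=\mu_M(\alpha)-\bigl((2M-B)\cdot B\cdot\alpha\bigr)
\quad\mbox{for } \alpha\in\CH_2(V_0).
\eqno{(\ref{q.lem}.3)}
$$
For a surface over $p$ this is clear. For any other surface, write $M\equiv B'$ on an alteration and expand $\bigl((M-B)\cdot(B'-B)\bigr)$, using $(B\cdot B')=(M\cdot B)$.

The last term of (\ref{q.lem}.3) depends only on the image of $\alpha$ in $\CH_2(V)$. For $\alpha=A^k\cap[V_0]$ this image is 0, since $V_0$ is principal. So replacing $M$ by $M-B$ does not change $q(V)$. By Lemma \ref{neg.lem} we may therefore assume that $(M\cdot A^{k+1}\cdot E_i)=0$ for every prime divisor $E_i$ over $p$.

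Write $[V_0]=\sum m_iE_i+\sum n_jR_j$, where the $R_j$ do not lie over $p$ and all coefficients are positive. Then
$$
q(V)=\tsum_i m_i(M^2\cdot A^k\cdot E_i)+\tsum_j n_j\,\mu\bigl(A^k\cap[R_j]\bigr).
$$
Every term is $\leq 0$, by (\ref{quoted.thm}.1) and (\ref{mu.lem}.2). If $q(V)=0$, then the equality case of (\ref{quoted.thm}.1) gives (2).

Finally, if $V$ is not regular, take a regular alteration $V'\to V$. Computing $q(V')$ with the pull-back of $A$ gives $\deg(V'/V)\,q(V)$. This pull-back is a limit of ample classes and $q(V')$ depends polynomially on the class, so $q(V)\leq 0$. \qed

\section{Deformations of numerically Cartier divisors}\label{num.sec}

The assumptions of Theorem \ref{num.thm} do not directly give compact support on the exceptional components of $Y_0$. In dimension 4 we check it by hand. In higher dimensions we replace $X_0$ by a general hypersurface section.

\begin{say}[Proof of Theorem \ref{num.thm}]\label{num.pf}
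The conditions are necessary by (\ref{nc.defn}). For the converse we may assume that $X$ is integral, and we use induction on $d=\dim X$. If $d\leq 3$ then either $Z=\emptyset$ or $p$ is one of the points in (\ref{num.thm}.2). So let $d\geq 4$ and write $X_0=(t=0)$.

Let $Y$ be a regular alteration of the blow-up of $p$, and take $M$ and $N$ as in Lemma \ref{one.model.lem}. The assumptions are preserved by localization, so $N\cap X_0\subset\{p\}$ by induction. In particular $\dim N\leq 1$.

It is enough to find $0\neq h\in m_p$ such that $M$ has compact support on $(h=0)\subset Y$. Indeed, Theorem \ref{tech.thm} then gives $M\equiv B$ with $B$ exceptional. Over $X\setminus Z$ the divisor $B$ is numerically trivial, so it vanishes there by Corollary \ref{neg.cor}. Thus $M-B$ is a numerically trivial extension of $L$.

\medskip
{\it Claim} \ref{num.pf}.1. Let $V\subset Y$ be an integral, closed subscheme that is generically finite over its image $W\subset X$. Assume that $Z\cap W$ has codimension $\geq 2$ in $W$, that $N\cap W\subset\{p\}$, and that $L|_{W\setminus Z}$ is numerically Cartier. Then $M$ has compact support on $V$.
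\medskip

To see this, take a regular alteration of $V$ on which $L$ has an extension $M'\equiv 0$. By uniqueness, $M$ and $M'$ agree over $W\setminus\{p\}$. So $M\equiv M-M'$ and the latter is a divisor supported over $p$.

\medskip
{\it The case $d=4$.} We take $h=t$. Let $V$ be an irreducible component of $(t=0)\subset Y$ with image $W\neq\{p\}$. Then $\dim V=3$, and $M$ is numerically trivial over $W\setminus\{p\}$. If $\dim W=3$ then (\ref{num.pf}.1) applies. Otherwise we replace $V$ by a regular alteration and let $V\to W'$ be the Stein factorization.

Suppose that $\dim W=2$. Then $W\not\subset Z$, since $\dim(Z\cap X_0)\leq 1$. Removing the closed points from $W'$ leaves a regular scheme $W^*$ of dimension 1. Extend the pull-back of $L$ to a line bundle on $W^*$. Over $W^*$ it differs from $M$ by a vertical, numerically trivial divisor, which is a linear combination of fibers by Lemma \ref{neg.lem}. Hence, over $W^*$, $M$ is the pull-back of a $\q$-line bundle $L^*$ on $W^*$. By Lemma \ref{neg.lem} again, the pull-back of $L^*$ extends to a numerically trivial $\q$-line bundle $M''$ on a regular alteration $W''\to W'$. On a regular alteration of $V$ that maps to $W''$, the difference $M-M''$ is a divisor supported over $p$, as required.

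Suppose that $\dim W=1$. Here we use an argument that is familiar from the theory of local heights; compare \cite{YZ}. Let $A$ be ample on $V$ and $E_i$ the components of the closed fibers of $V\to W'$. Since $M$ is numerically trivial on the generic fiber, $(M\cdot A\cdot F)=0$ for each closed fiber $F$. By Lemma \ref{neg.lem} there is a $B$ supported over $p$ such that $\bigl((M-B)\cdot A\cdot E_i\bigr)=0$ for every $i$. Then $\bigl((M-B)^2\cdot E_i\bigr)\leq 0$ by (\ref{quoted.thm}.1). Computing on the generic fiber shows that $\bigl((M-B)^2\cdot F\bigr)=0$. So equality holds for every $i$, and $M\equiv B$.

\medskip
{\it The case $d\geq 5$.} Consider the irreducible components of $X_0$, of $Z\cap X_0$ and of $N$, and the images of the exceptional divisors of $Y\to X$. By prime avoidance there is an $h\in m_p$ that does not vanish identically on any positive dimensional member of this finite list.

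Let $V$ be an irreducible component of $(h=0)\subset Y$ with image $W\neq\{p\}$. Then $V$ is not exceptional, so it is an alteration of $W$ and $\dim W=d-1$. By the choice of $h$, $W_0:=W\cap X_0$ is a Cartier divisor on $W$, and
$$
\dim(Z\cap W_0)\leq d-4=\dim W_0-2,\qquad N\cap W\subset\{p\}.
$$
We check the two conditions of Theorem \ref{num.thm} for $W_0\subset W$. The first follows by restriction from $X_0$. The second holds since $L|_{W\setminus Z}$ is numerically Cartier at every point other than $p$, and $p$ has codimension $d-2\geq 3$ in $W_0$. By induction, $L|_{W\setminus Z}$ is numerically Cartier. So $M$ has compact support on $V$ by (\ref{num.pf}.1). \qed
\end{say}

\begin{cor}\label{ci.cor}
Let $(p\in X)$ have pure dimension $d$, and assume that $X_0=(t_1=\cdots=t_r=0)$ has dimension $d-r$. Let $Z\subset X$ be closed with $\dim(Z\cap X_0)\leq d-r-3$. Then a line bundle on $X\setminus Z$ is numerically Cartier iff its restriction to $X_0\setminus Z$ is.
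\end{cor}

Proof. The subscheme $X^i:=(t_1=\cdots=t_i=0)$ has pure dimension $d-i$, and $\dim(Z\cap X^i)\leq d-i-3$. For $i=r,\dots,1$ apply Theorem \ref{num.thm} to the divisor $(t_i=0)$ on $\red X^{i-1}$. Condition (\ref{num.thm}.2) is vacuous. \qed

\begin{cor}
Let $X$ be a normal variety over any field, and $p\in X_0\subset X$ a normal Cartier divisor that is regular in codimension 2. If $X_0$ is numerically $\q$-factorial (resp.\ numerically $\q$-Gorenstein) at $p$, then so is $X$.
\end{cor}

Proof. The singular locus $Z$ of $X$ meets $X_0$ in codimension $\geq 3$. Apply Theorem \ref{num.thm} to an arbitrary line bundle on $X\setminus Z$ (resp.\ to the canonical bundle, using adjunction). \qed

\section{Descent of Chern classes}\label{descent.sec}

From now on $(p\in X)$ is a germ of a complex space, and we shrink its representative whenever needed. We identify projective spaces over the germ, and coherent sheaves on them, with the corresponding objects over $\spec\OO_{p,X}$. A line bundle on $X\setminus Z$ with a coherent extension to $X$ thus gives a line bundle on $\spec\OO_{p,X}\setminus Z$, and Definition \ref{nc.defn} applies. In the situation of (\ref{setup}) we use the extension given by (\ref{quoted.thm}.3).

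A cohomology class on $X\setminus Z$ may vanish on a resolution without being 0. We show that this does not happen for the Chern classes in question, under a condition that excludes Example \ref{sharp.exmp}.2. For $Z=\{p\}$ and schemes over a field, descent from the normalization is treated by other methods in \cite{Kol16}.

\begin{defn}\label{glue.defn}
Let $p\in Z\subset X$ have codimension $\geq 2$ in every irreducible component, and let $\bar X$ be the normalization of $\red X$. An integral, closed subscheme $W\subset\bar X\times_X\bar X$ is {\it large} if the preimage of $Z$ has codimension $\geq 2$ in $W$. We say that $(X,Z)$ satisfies the {\it gluing condition} if any two geometric points of $\bar X$ over the same geometric point of $\spec\OO_{p,X}\setminus Z$ are joined by a chain in which each consecutive pair lies on a large subscheme.
\end{defn}

\begin{lem}\label{glue.lem}
If $X$ is $S_2$ of pure dimension $d$ and $\dim Z\leq d-3$, then the gluing condition holds.
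\end{lem}

Proof. The points of $\bar X$ over a geometric point correspond to the irreducible components of the strict Henselization there. By (\ref{quoted.thm}.2) it is enough to consider two components that share a point $\xi$ of codimension 1. The fiber product of their normalizations is a local scheme, and it has a point over $\xi$. The closure of the image of this point in $\bar X\times_X\bar X$ contains our pair. It has dimension $d-1$, so it is large. \qed

\begin{thm}\label{descent.thm}
Let $(X,Z)$ be as in {\rm (\ref{glue.defn})}, and $L$ a line bundle on $X\setminus Z$ with a coherent extension to $X$.
\begin{enumerate}
\item If $c_1(g^*L)=0$ in $H^2\bigl(T\setminus g^{-1}(Z),\q\bigr)$ for a projective surjection $g:T\to X$, then $L$ is numerically Cartier.
\item If $L$ is numerically Cartier and $(X,Z)$ satisfies the gluing condition, then $c_1(L)=0$ in $H^2(X\setminus Z,\q)$.
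\end{enumerate}
\end{thm}

We use the following elementary form of descent. Let $S'\to S$ be a proper surjection of complex spaces, and $\MM$ a local system on $S'$ with an isomorphism of its two pull-backs to $S'\times_SS'$ that satisfies the cocycle condition. Then $\MM$ descends to a local system on $S$. Indeed, a vector at one point of a fiber determines a section on the whole fiber. This section extends to the preimage of a neighborhood. Compatibility with the isomorphism is an open condition on $S'\times_SS'$, so it holds over a smaller neighborhood.

\medskip

Proof of Theorem \ref{descent.thm}. A superscript $\circ$ denotes the part over $X\setminus Z$, and a subscript $p$ the reduced fiber over $p$.

For (1), let $Y$ be a regular alteration of an irreducible component of $X$ that maps to $T$, and $M$ an extension of $L$ to $Y$. Since $Y$ is a manifold, the kernel of $H^2(Y,\q)\to H^2(Y^\circ,\q)$ is spanned by the classes of the prime divisors over $Z$. So $c_1(M-B)=0$ for some $B$ supported over $Z$, and then $M-B\equiv 0$.

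For (2) we may assume that $X$ is reduced. Let $\pi:Y\to\bar X\to X$ be a projective resolution. By Lemma \ref{one.model.lem}, after replacing $L$ by a power, $\pi^*L$ extends to a line bundle $M\equiv 0$ on $Y$. Let $R$ be the normalization of the reduced closure of $Y^\circ\times_XY^\circ$ in $Y\times_XY$, with projections $\rho_1,\rho_2:R\to Y$. Over $R^\circ$ there is a tautological isomorphism
$$
\phi:\rho_1^*M\to\rho_2^*M.
\eqno{(\ref{descent.thm}.3)}
$$
By Lemma \ref{extend.lem} below, it extends to an isomorphism over $R$.

Lemma \ref{flat.lem} gives a flat structure on $M|_{Y_p}$. Since $Y_p$ is a retract of a neighborhood, this extends to a local system $\MM$ on $Y$. Let $M'$ be the topological line bundle associated with $\MM$. The identity of $M|_{Y_p}$ extends to a continuous isomorphism $s:M'\to M$. By Lemma \ref{flat.lem}, $\phi|_{R_p}$ preserves the flat structures. So it extends to an isomorphism of local systems $\psi:\rho_1^*\MM\to\rho_2^*\MM$ on $R$.

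Consider the triples $(r_{12},r_{23},r_{13})$ of points of $R^\circ$ that lie over pairs of the form $(y_1,y_2)$, $(y_2,y_3)$, $(y_1,y_3)$. Let $Q\subset R^3$ be the closure of this set; it is proper over $X$. By continuity, $\phi_{r_{23}}\circ\phi_{r_{12}}=\phi_{r_{13}}$ on $Q$. Hence
$$
\psi_{r_{23}}\circ\psi_{r_{12}}=\psi_{r_{13}}
\eqno{(\ref{descent.thm}.4)}
$$
holds on $Q_p$. This is an open condition, so it holds on $Q$ after shrinking $X$. Taking $y_3=y_2$ and varying only $r_{13}$, we see that for $r\in R^\circ$ the map $\psi_r$ depends only on the image of $r$ in $Y^\circ\times_XY^\circ$. As $R^\circ\to Y^\circ\times_XY^\circ$ is a proper surjection, $\psi$ gives a continuous descent datum. So $\MM|_{Y^\circ}$ descends to a local system on $X\setminus Z$. Let $L'$ be the associated line bundle. Its Chern class is torsion.

It remains to show that $L'\cong L$ as topological line bundles. For $x\in X\setminus Z$, every $y\in\pi^{-1}(x)$ gives an isomorphism $s_y:L'_x\to L_x$. The continuous function $(\rho_2^*s\circ\psi)/(\phi\circ\rho_1^*s)$ on $R$ equals 1 on $R_p$, so we may assume that its real part is positive. This means that $\re(s_{y'}/s_y)>0$ for all $y,y'\in\pi^{-1}(x)$. Therefore
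$$
C_x:=\bigl\{\sigma\in\operatorname{Hom}(L'_x,L_x):\ \re(\sigma/s_y)>0\mbox{ for all } y\in\pi^{-1}(x)\bigr\}
$$
is a nonempty convex set that does not contain 0. The union of the $C_x$ is open, since $\pi$ is proper. A partition of unity now gives a continuous section with values in the $C_x$, which is an isomorphism $L'\cong L$. \qed

\begin{lem}\label{extend.lem}
The map $\phi$ in {\rm (\ref{descent.thm}.3)} extends to an isomorphism over $R$.
\end{lem}

Proof. By an {\it arc} we mean a local morphism $a:\spec\C\{z\}\to\spec\OO_{p,X}$ whose generic point is not in $Z$. We allow ourselves to replace $z$ by its roots. At the generic point $a^*L$ is a 1-dimensional vector space, and every lifting $b$ of $a$ to $Y$ gives a lattice $b^*M$ in it.

\medskip
{\it Claim} \ref{extend.lem}.1. The lattice does not depend on the lifting.
\medskip

Suppose first that $b_1,b_2$ give the same arc in $\bar X$. The geometric fibers of $Y\to\bar X$ are connected, so the generic points of $b_1,b_2$ are joined by a chain of curves in such a fiber. We may thus assume that $b_1,b_2$ come from sections of a regular, projective surface $S\to\spec\C\{z\}$ that has connected fibers and maps to $Y$ over $a$. A basis vector $e$ of $a^*L$ gives a rational section of $M$ on $S$. Its divisor is vertical and numerically trivial, hence a multiple of the closed fiber by Lemma \ref{neg.lem}. So $e$ has the same order along all sections, and $b_1^*M=b_2^*M$.

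Thus the lattice depends only on the arc in $\bar X$. By the gluing condition, it remains to compare two arcs of $\bar X$ that together form an arc of a large subscheme $W$. Choose a regular alteration $W'\to W$ that lifts to $Y\times_XY$. The two pull-backs of $M$ are numerically trivial extensions of $L$ to $W'$. Since $W$ is large, they agree by Corollary \ref{neg.cor}. Lifting our arc to $W'$ proves (\ref{extend.lem}.1).

Now view $\phi$ as a rational section of $\rho_2^*M\otimes\rho_1^*M^{-1}$. By the claim, it has order 0 along every arc of $R$ whose generic point is in $R^\circ$. Take a resolution of $R$ on which the preimage of $Z$ is a simple normal crossing divisor. Near any point over $p$, the section $\phi$ is a unit times a Laurent monomial in local coordinates. Testing on monomial arcs shows that all exponents are 0. So $\phi$ has no zeros or poles on the resolution. Since $R$ is normal, the same holds on $R$. \qed

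\medskip

By a {\it flat structure} on a line bundle we mean a rank 1 local system of continuous sections that generates it.

\begin{lem}\label{flat.lem}
Numerically trivial line bundles on reduced, projective $\C$-schemes carry natural flat structures that are preserved by all pull-backs and all algebraic isomorphisms.
\end{lem}

Proof. Let $M$ be numerically trivial on $F$. If $F$ is smooth, then $M$ has a Hermitian metric of curvature 0, unique up to a locally constant factor. Take the holomorphic sections whose norm is locally constant. This is natural for maps between smooth schemes.

In general, let $F'\to F$ be a resolution. The two pull-backs of $M|_{F'}$ to $F'\times_FF'$ are canonically isomorphic. The isomorphism preserves the flat structures: this can be checked after a proper surjection, and it holds on a resolution of $\red(F'\times_FF')$ by the smooth case. So the flat structure descends to $F$. For a morphism $F_1\to F$, naturality is checked in the same way, on a resolution of $\red(F_1'\times_FF')$, where $F_1'$ is the chosen resolution of $F_1$. \qed

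\begin{say}[Proof of Theorem \ref{chern.thm}]
Clearly (1) $\Rightarrow$ (2) $\Rightarrow$ (3). If (3) holds, then $L|_{U_0}$ is numerically Cartier by (\ref{descent.thm}.1), and Corollary \ref{ci.cor} gives (4). Finally (4) $\Rightarrow$ (1) by Lemma \ref{glue.lem} and (\ref{descent.thm}.2). \qed
\end{say}

We record the remaining assertion of \cite[Thm.13]{Kol13} in our generality, and a consequence for families over an arbitrary base.

\begin{cor}
In the situation of {\rm (\ref{setup})}, let $f:Y\to X$ be a projective, bimeromorphic morphism of normal spaces that is an isomorphism over $U$. Assume that $f^{-1}(Z)$ has codimension $\geq 2$, and let $L$ be $f$-ample. If $c_1(L|_{U_0})=0$ in $H^2(U_0,\q)$ then $f$ is an isomorphism.
\end{cor}

Proof. By Theorem \ref{chern.thm} and Lemma \ref{one.model.lem}, $L|_U$ has an extension $M\equiv 0$ to a resolution of $Y$. The divisor $M-L$ is exceptional and numerically trivial over $Y$, hence 0. So $L\equiv 0$ and $f$ is finite. \qed

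\begin{cor}
Let $f:X\to S$ be a flat morphism of complex spaces whose fibers are $S_2$ and of pure dimension $n$. Let $Z\subset X$ be a closed analytic subset whose fibers have dimension $\leq n-3$, and $L$ a line bundle on $X\setminus Z$. Then the set of points $x\in X$ near which the rational Chern class of $L|_{X_{f(x)}\setminus Z}$ vanishes is open.
\end{cor}

Proof. Openness can be checked after a proper, surjective base change, so we may assume that $S$ is smooth. Then $X$ is $S_2$ and each fiber is locally defined by $\dim S$ equations. If the Chern class vanishes near $x$ on the fiber, then it vanishes near $x$ on $X\setminus Z$ by Theorem \ref{chern.thm}. Now restrict to the nearby fibers. \qed

\section{The kernel of the restriction map}\label{kernel.sec}

We keep the notation of (\ref{setup}). Let $I$ be the ideal sheaf of $X_0$ and $P$ the kernel of $\OO_U^*\to\OO_{U_0}^*$. The group $H^1(U,P)$ classifies pairs $(L,\tau)$, where $L$ is a line bundle on $U$ and $\tau$ is a nowhere zero section of $L|_{U_0}$. The map $f\mapsto e^{2\pi if}$ is a surjection $I|_U\to P$, and its kernel is the extension by zero of $\z_{U\setminus U_0}$. So we have an exact sequence
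$$
H^1(U,U_0,\z)\to H^1(U,I)\stackrel{\exp}{\longrightarrow}H^1(U,P)\stackrel{c_1}{\longrightarrow}H^2(U,U_0,\z).
$$

\begin{prop}\label{relative.prop}
The map $\exp:H^1(U,I)\to H^1(U,P)$ is an isomorphism.
\end{prop}

Proof. We show first that
$$
H^1(U,U_0,\z/m)=0\quad\mbox{for every } m\geq 1.
\eqno{(\ref{relative.prop}.1)}
$$
This is the connectedness argument that is used in \cite{Kol16} to exclude torsion. An element of this group is a $\z/m$-torsor $\tilde U\to U$ with a section over $U_0$. By (\ref{quoted.thm}.3), pushing forward $\OO_{\tilde U}$ extends the torsor to a finite morphism $\tilde X\to X$, where $\tilde X$ is $S_2$ and of pure dimension $d$. Apply (\ref{quoted.thm}.2) to $X$, and to $\tilde X$ at each point over $p$. We see that $U$ and $U_0$ are connected, and that in each connected component of $\tilde U$ the preimage of $U_0$ is connected. So the component that contains the section has degree 1 over $U$. Thus the section extends to $U$, proving (\ref{relative.prop}.1).

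The groups $H^i(U,U_0,\z)$ are finitely generated, by the local conic structure of analytic sets. Hence $H^1(U,U_0,\z)=0$ and $H^2(U,U_0,\z)$ is torsion free. It remains to prove that $c_1(L,\tau)=0$ in $H^2(U,U_0,\q)$ for every pair $(L,\tau)$.

Let $X'$ be obtained by gluing two copies of $X$ along $\red X_0$. Let $Z'$ and $U'$ be the preimages of $Z$ and $U$ under the finite map $X'\to X$. Glue $L$ on the first copy to $\OO_U$ on the second, using $\tau$, to get a line bundle $L'$ on $U'$. We check the assumptions of (\ref{descent.thm}.2).

Let $F$ be the coherent extension of $L$, and $\nu$ the normalization of $\red X_0$. Since $Z\cap X_0$ has codimension $\geq 2$ in $X_0$, the section $\tau$ extends to a section of $F_0:=\nu_*\bigl((\nu^*F)^{**}\bigr)$. The pairs $(\sigma,f)\in F\oplus\OO_X$ such that $\sigma=f\tau$ in $F_0$ form a coherent extension of $L'$ to $X'$. Since $L$ is numerically Cartier by Theorem \ref{chern.thm}, so is $L'$.

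The normalization of $\red X'$ is $\bar X\amalg\bar X$. Within each copy the gluing condition holds by Lemma \ref{glue.lem}. To pass between the copies, use the irreducible components of the preimage of $X_0$ in $\bar X$, embedded diagonally. This preimage is defined set theoretically by $r$ equations. So its components have dimension $\geq d-r$, and they are large by (\ref{setup}.3).

Therefore $c_1(L')=0$ in $H^2(U',\q)$. Let $U''\subset U'$ be the second copy of $U$. It is a retract of $U'$, so the map
$$
H^2(U,U_0,\q)\cong H^2(U',U'',\q)\to H^2(U',\q)
$$
is injective. It sends $c_1(L,\tau)$ to $c_1(L')$, hence $c_1(L,\tau)=0$. \qed

\begin{say}[Proof of Theorem \ref{kernel.thm}]
The exponential map gives a commutative diagram with exact rows
$$
\begin{array}{ccccccc}
H^0(U_0,\OO_{U_0})&\to&H^1(U,I)&\to&H^1(U,\OO_U)&\to&H^1(U_0,\OO_{U_0})\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
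H^0(U_0,\OO^*_{U_0})&\to&H^1(U,P)&\to&\pic(U)&\to&\pic(U_0).
\end{array}
$$
The second vertical arrow is an isomorphism by Proposition \ref{relative.prop}. The first one is surjective. Indeed, if $u$ is a unit on $U_0$, then $u$ and $u^{-1}$ extend holomorphically to the normalization of $\red X_0$, which has finitely many points over $p$. So near $p$ the values of $u$ lie in a disjoint union of small discs in $\C^*$, and there we can choose a branch of the logarithm.

Hence the cokernels of the two left horizontal arrows are isomorphic. These are the two kernels in the theorem.

If $X_0=(t=0)$ is a Cartier divisor then $I=t\OO_X\cong\OO_X$. So the upper kernel is $t\cdot H^1(U,\OO_U)$, and $H^1(U,\OO_U)\cong H^2_Z(X,\OO_X)$. \qed
\end{say}

\end{document}
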